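\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}

\title[Two-generated Hausdorff spectra]{Two-generated Hausdorff spectra and random subgroups of groups acting on rooted trees}
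\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausdorff spectra, weakly branch groups, random generation, profinite groups}
\subjclass[2020]{Primary: 20E08, 20E18; Secondary: 20P05, 28A78}

\begin{document}

\begin{abstract}
We prove that in the closure of any weakly regular branch group, finitely generated or not, every number in $[0,1]$ is the Hausdorff dimension of a 2-generated closed subgroup. We also prove that two Haar-random elements of such a group almost surely generate a subgroup of dimension~1. For the group of $p$-adic automorphisms this was conjectured by Ab\'ert and Vir\'ag.

For the closure of a finitely generated regular branch group we obtain more. Each number in $[0,1]$ is the dimension of one 2-generated subgroup with respect to all filtrations at once, and two random elements almost surely generate an open subgroup. These results strengthen the main theorem of Fari\~na-Asategui, Garaialde Oca\~na and Uria-Albizuri on finitely generated Hausdorff spectra and answer two of their questions.
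\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite countably based profinite group. A \emph{filtration} of $G$ is a descending chain $\mathcal G=\{G_i\}_{i\ge 0}$ of open normal subgroups with trivial intersection. It determines a metric on $G$. Building on work of Abercrombie \cite{Abercrombie}, Barnea and Shalev \cite[Theorem 2.4]{BarneaShalev} showed that a closed subgroup $H$ has Hausdorff dimension
\[
\hdim_G^{\mathcal G}(H)=\liminf_{i\to\infty}\frac{\log|HG_i:G_i|}{\log|G:G_i|}
\]
in this metric. The dimension is \emph{strong} if the limit exists. We write $\hspec^{\mathcal G}(G)$, $\hspec_{\mathrm{fg}}^{\mathcal G}(G)$ and $\hspec_b^{\mathcal G}(G)$ for the sets of dimensions of all closed subgroups, of the finitely generated ones and of the $b$-generated ones, respectively.

For groups acting on the $m$-adic tree $T=T_m$ the usual filtration is the chain $\mathcal S$ of level stabilizers; see Section~\ref{sec: prelim} for the terminology. Klopsch \cite{Klopsch} proved that $\hspec^{\mathcal S}(G)=[0,1]$ for every profinite branch group. He and Shalev \cite{Shalev} asked whether a finitely generated group can have uncountable finitely generated spectrum. Fari\~na-Asategui, Garaialde Oca\~na and Uria-Albizuri settled this as follows.

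\begin{theorem}[{see \cite[Theorem 2]{FGU}}]\label{thm: FGU}
Let $G$ be the closure of a finitely generated regular branch group $G_0\le\Aut T$. Then $\hspec_b^{\mathcal S}(G)=[0,1]$ for some $b$ depending on $G_0$. If $G_0$ is just infinite, the same holds for every filtration that is nice in the sense of \cite{FGU}.
\end{theorem}

The same paper obtains a complete bounded spectrum for level-transitive iterated wreath products, with $b=2$ for the group $W_p$ of $p$-adic automorphisms. It does so too for weakly regular branch groups with a finitely generated, fully dimensional, normal branching subgroup. Fari\~na-Asategui and Merladet Urig\"uen \cite{FM} later verified this hypothesis for iterated monodromy groups of periodic quadratic polynomials. The unrestricted spectrum of weakly regular branch groups is treated in \cite{FA}. The following problems are posed in \cite{FGU}.

\begin{Question}[{see \cite[Question 4]{FGU}}]\label{q: weak}
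Is $\hspec^{\mathcal S}_{\mathrm{fg}}(G)=[0,1]$ for every finitely generated weakly regular branch profinite group $G$?
\end{Question}

\begin{Question}[{see \cite[Question 5]{FGU}}]\label{q: filt}
Do the closure of the first Grigorchuk group, and finitely generated regular branch profinite groups in general, have complete spectrum for other filtrations, such as the Frattini and $p$-power series?
\end{Question}

Our first result needs neither finite generation nor self-similarity. Call a closed level-transitive group $G\le \Aut T$ \emph{uniformly weakly branch} if there is $k_0$ such that, for every vertex $v$, the rigid stabilizer $\rist_G(v)$ moves a vertex $k_0$ levels below~$v$. Every closed subgroup of $\Aut T$ that contains a weakly regular branch group has this property.

\begin{Theorem}\label{T: spectrum}
Let $G\le\Aut T$ be uniformly weakly branch, for instance the closure of a weakly regular branch group. Then
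\[
\hspec_2^{\mathcal S}(G)=[0,1],
\]
and every value is attained as a strong dimension.
\end{Theorem}

This answers Question~\ref{q: weak}. The number 2 is optimal, because procyclic subgroups of $G$ have dimension 0.

Unlike the subgroups in \cite{FGU}, ours are random rather than explicit. Ab\'ert and Vir\'ag proved that three random elements of $W_p$ almost surely generate a subgroup of dimension 1, and conjectured that two suffice \cite[Conjecture 7.3]{AV}. On the binary tree, Glasner \cite{Glasner} showed that two random elements give positive dimension, and Siegenthaler \cite{Siegenthaler} constructed explicit finitely generated subgroups of dimension 1. We prove the conjecture, for a much larger class of groups.

\begin{Theorem}\label{T: random}
Let $G\le\Aut T$ be uniformly weakly branch. Almost surely, two independent Haar-random elements of $G$ generate a subgroup $H$ with $\hdim_G^{\mathcal S}(H)=1$.
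\end{Theorem}

We then return to the groups of Theorem~\ref{thm: FGU}. The next result removes both hypotheses from its second assertion and answers Question~\ref{q: filt}.

\begin{Theorem}\label{T: filtrations}
Let $G\le\Aut T$ be a closed, topologically finitely generated, regular branch group. For every $\alpha\in[0,1]$ there is a 2-generated closed subgroup that has strong Hausdorff dimension $\alpha$ with respect to every filtration of $G$. In particular, $\hspec_2^{\mathcal G}(G)=[0,1]$ for all filtrations $\mathcal G$.
\end{Theorem}

For these groups Theorem~\ref{T: random} can be sharpened as well.

\begin{Theorem}\label{T: open}
Let $G\le\Aut T$ be a closed, topologically finitely generated, regular branch group. Almost surely, two independent Haar-random elements of $G$ generate an open subgroup.
\end{Theorem}

Theorems~\ref{T: filtrations} and~\ref{T: open} apply, for example, to the closures of the first Grigorchuk group and of the Gupta--Sidki groups. For a result similar to Theorem~\ref{T: open} in algebraic groups over local fields, with sufficiently many random elements, see Barnea and Larsen~\cite{BarneaLarsen}.

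Theorems~\ref{T: spectrum} and~\ref{T: random} do not extend to all branch groups, and Theorems~\ref{T: filtrations} and~\ref{T: open} fail without finite generation; see Section~\ref{sec: examples}. We have not been able to decide whether positive dimension in $\Aut T$ can replace the uniformity hypothesis.

Two ideas come from earlier work. One is that Schreier generators of a vertex stabilizer in a random subgroup have independent random sections. This is due to Ab\'ert and Vir\'ag \cite{AV}; see \cite{FR} for independence of sections in branch groups. The other is Klopsch's use of products of rigid stabilizers to prescribe the dimension \cite{Klopsch}, developed further in \cite{FGU}. We add two tools. Lemma~\ref{lem: pair} produces words that are random below one vertex independently of their behaviour below another. Lemma~\ref{lem: relations} shows that the relations of a fixed finite group, even a very large one, generate much of a small group when evaluated at random. Together they give elements of the random subgroup that, up to a prescribed level, are supported on one small subtree.

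\subsection*{\textit{\textmd{Organization}}} Section~\ref{sec: prelim} collects the facts we need on rigid stabilizers. The two tools are developed in Section~\ref{sec: words}. We prove Theorems~\ref{T: spectrum} and~\ref{T: random} in Section~\ref{sec: weak}, and Theorems~\ref{T: filtrations} and~\ref{T: open} in Section~\ref{sec: regular}. Section~\ref{sec: examples} discusses the hypotheses.

\subsection*{\textit{\textmd{Notation}}} Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Logarithms are to base 2. In profinite groups, generation is topological, and the terms $X^{(t)}$ and $\gamma_s(X)$ of the derived and lower central series are closed. A \emph{uniform} element of a compact group, or of a coset, is one distributed according to Haar measure. Implied constants depend only on $G$.

\section{Preliminaries}\label{sec: prelim}

\subsection{Groups acting on the $m$-adic tree}

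Fix $m\ge2$. The vertices of $T$ are the finite words over $m$ letters. We write $|v|$ for the length of $v$, $\LL_n$ for the set of words of length $n$, and $T_v$ for the subtree formed by $v$ and the vertices below it. The \emph{section} of $g\in\Aut T$ at $v$ is defined by $(vu)g=(vg)(u\,g|_v)$. The automorphism $g*v$ fixes every vertex outside $T_v$ and has section $g$ at $v$.

For $G\le\Aut T$, let $\st_G(v)$ be the stabilizer of $v$ and $\St_G(n)$ the pointwise stabilizer of $\LL_n$. Let $\rist_G(v)$ consist of the elements of $G$ that fix every vertex outside $T_v$, and put $\Rist_G(n)=\prod_{v\in\LL_n}\rist_G(v)$. We write $\pi_N$ for restriction to the first $N$ levels, so that
\begin{equation}\label{eq: size}
\log|\pi_N(\Aut T)|\le m^N\log m!.
\end{equation}

A level-transitive group $G$ is \emph{branch} if every $\Rist_G(n)$ has finite index. A group is \emph{self-similar} if it contains all sections of its elements. A subgroup $K$ is \emph{branching} if $K*v\le K$ for all $v$. A self-similar level-transitive group is \emph{weakly regular branch} if it has a non-trivial branching subgroup $K$, and \emph{regular branch} if $K$ can be taken of finite index. If $K$ moves a vertex of level $k_0$, then $K*v$ moves a vertex of level $|v|+k_0$. This explains why closed groups containing such a group are uniformly weakly branch.

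\subsection{Rigid stabilizers}

From now until Section~\ref{sec: examples}, the group $G$ is uniformly weakly branch with constant $k_0$. We put $R(v)=\rist_G(v)$ and $\kappa=2k_0$. Since $\pi_N(\Rist_G(N-k_0))$ is a direct product of $m^{N-k_0}$ non-trivial groups,
\begin{equation}\label{eq: positive}
\log|\pi_N(G)|\ge m^{N-k_0}\qquad(N\ge k_0).
\end{equation}
An element of $\pi_N(G)$ has order at most $(m!)^N$, so procyclic subgroups have dimension~0.

Part (i) below is the well-known double commutator argument; compare \cite{Grigorchuk}.

\begin{lemma}\label{lem: rist}
Let $v$ be a vertex.
\begin{enumerate}[\normalfont(i)]
\item A closed subgroup $M\le G$ that is normalized by $R(v)$ and moves $v$ contains $R(v)'$.
\item The group $R(v)'$ fixes no vertex of $T_v$ of level $|v|+\kappa$.
\item If $t\ge1$, $w\in T_v$ and $|w|\ge|v|+2\kappa t$, then $R(v)^{(t)}\ge R(w)'$.
\end{enumerate}
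\end{lemma}

\begin{proof}
If $y\in M$ moves $v$ and $x,z\in R(v)$, then $[x^{-1},z]=[[x,y],z]\in M$. This proves (i).

The group $\st_G(v)$ is transitive on each level of $T_v$. Hence a normal subgroup of it that moves one vertex of such a level moves all of them. If $y\in R(v)$ moves $w$ and $z\in R(w)$ moves $w'$, then $[z,y]$ moves $w'$. This gives (ii). The same argument with $y\in R(v)'$ and $z\in R(w)'$ shows that $R(v)''$ moves every $w'\in T_v$ of level $|v|+2\kappa$. So $R(v)''\ge R(w')'$ by (i), and (iii) follows by induction on $t$.
\end{proof}

We also use a standard fact on subgroups of direct products.

\begin{lemma}\label{lem: subdirect}
Let $A\le A_0\times\dots\times A_z$ and $B\le A_0$ be closed subgroups of profinite groups. Suppose that, for each $1\le i\le z$, the elements of $A$ with trivial $i$th coordinate project onto a subgroup of $A_0$ containing $B$. If $2^t\ge z$, then $A\ge B^{(t)}\times1\times\dots\times1$.
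\end{lemma}

\begin{proof}
Let $A_I$ consist of the elements of $A$ whose coordinates in $I$ are trivial. Then $[A_I,A_J]\le A_{I\cup J}$. By induction on $t$, the projection of $A_I$ to $A_0$ contains $B^{(t)}$ whenever $I\subseteq\{1,\dots,z\}$ and $\#I\le 2^t$.
\end{proof}

\subsection{Cycles of random elements}

Fix $0<\beta\le 1/2$ with $m^{-\beta\kappa}\ge3/4$.

\begin{lemma}\label{lem: cycles}
Let $y$ be a random automorphism whose law is invariant under left multiplication by $R(w)'$. Let $\lambda$ be the length of the $y$-cycle through a vertex $v\in T_w$. Then
\[
\EE[1/\lambda]\le 2m^{-\beta(|v|-|w|)}.
\]
\end{lemma}

\begin{proof}
Let $v_i$ be the ancestor of $v$ of level $|w|+i\kappa$ and $\lambda_i$ the length of its cycle, so that $\lambda_i$ divides $\lambda_{i+1}$. Replace $y$ by $\rho y$, where $\rho$ is an independent uniform element of $R(v_i)'$. This changes neither the law of $y$ nor $\lambda_i$, and $(\rho y)^{\lambda_i}$ acts on $T_{v_i}$ as $\rho y^{\lambda_i}$. By Lemma~\ref{lem: rist}(ii), the vertex $v_{i+1}\rho$ is uniform on a set with at least two elements. So, given $y$, we have $\lambda_{i+1}\ge2\lambda_i$ with probability at least $1/2$. Hence $\EE[1/\lambda_{i+1}]\le\frac34\EE[1/\lambda_i]$, and $\EE[1/\lambda]\le(3/4)^{\lfloor(|v|-|w|)/\kappa\rfloor}$.
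\end{proof}

The next lemma is a quantitative form of the principle that normal subgroups are fully dimensional; compare \cite[Theorem 7]{AV} and \cite{FA}.

\begin{lemma}\label{lem: index}
Let $n<N$, let $M=\pi_N(\Rist_G(n)')$ and let $U\trianglelefteq\pi_N(G)$. Then
\[
\log|U:[U,M]|=O\big(m^{N-\beta(N-n)}\big).
\]
In particular, the same bound holds for $\log|\pi_N(G):M|$.
\end{lemma}

\begin{proof}
Let $y$ be uniform in $\Rist_G(n)'$. Its expected number of cycles on $\LL_i$ is at most $2m^{i-\beta(i-n)}$. This is trivial for $i<n$ and follows from Lemma~\ref{lem: cycles} for $i\ge n$. Summing over $i<N$, we find $y\in M$ with $c=O(m^{N-\beta(N-n)})$ cycles on these levels in total. Arguing level by level, an element that commutes with $y$ is determined by the permutations of the $m$ letters that it induces at one vertex of each cycle. Thus $|C_U(y)|\le(m!)^c$. The map $x\mapsto[x,y]$ takes $|U:C_U(y)|$ values on $U$, all in $[U,M]$. Therefore $|U:[U,M]|\le|C_U(y)|$.
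\end{proof}

\section{Words in random automorphisms}\label{sec: words}

\subsection{Marked words}

A pair $(g,h)\in G\times G$ defines an action on $T$ of the free group $F$ on $a,b$, through $a\mapsto g$ and $b\mapsto h$. The Schreier graph of level $j$ has an \emph{edge} $(x,c)$ from $x$ to $xc$ for each $x\in\LL_j$ and $c\in\{a,b\}$. A word in $a^{\pm1},b^{\pm1}$, not necessarily reduced, traces a path in this graph from each vertex.

\begin{definition}
Words $w_1,\dots,w_r$ that fix $x$ are \emph{marked at $x$} by distinct edges $e_1,\dots,e_r$ if the path of $w_i$ from $x$ crosses $e_i$ exactly once, in either direction, and crosses no $e_k$ with $k\ne i$.
\end{definition}

For example, the Schreier generators of the stabilizer of $x$ associated with a spanning tree of its orbit are marked at $x$ by the edges outside that tree.

Let $S(x)\le R(x)$, for $x\in T$, be closed subgroups with $S(x)^y=S(xy)$ for all $y\in G$. We take $S(x)=R(x)$ until Section~\ref{sec: regular}. To \emph{resample} $(g,h)$ at a set $\mathcal E$ of edges of level $j$, choose independent uniform elements $\rho_e\in S(x)$ for $e=(x,c)\in\mathcal E$, and replace the pair by
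\[
\Big(\big(\textstyle\prod_{e=(x,a)\in\mathcal E}\rho_e\big)g,\ \big(\textstyle\prod_{e=(x,b)\in\mathcal E}\rho_e\big)h\Big).
\]

\begin{lemma}\label{lem: resample}
Resampling has the following properties.
\begin{enumerate}[\normalfont(i)]
\item It does not change the action on $\LL_j$, nor the restriction to $T_x$ of a word whose path from $x\in\LL_j$ avoids $\mathcal E$.
\item Suppose that $w$ fixes $x\in\LL_j$ and that its path from $x$ crosses $\mathcal E$ exactly once, at $e$. After resampling, $w$ acts on $T_x$ as $\sigma\, w(g,h)$. Here, given $(g,h)$, the element $\sigma$ is uniform in $S(x)$ and depends only on $\rho_e$.
\item Let $(g,h)$ be uniform in $P\times P$, where $P\le G$ is closed. Suppose that $\mathcal E$ depends only on the action on $\LL_j$, and that $S(x)\le P$ for all $(x,c)\in\mathcal E$. Conditionally on that action, the resampled pair has the same law as $(g,h)$.
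\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), write $e=(z,c)$. There is a factorization $w=w'w''$ with $xw'=z$ such that the new action on $T_x$ is that of $w'(g,h)\rho_e^{\pm1}w''(g,h)$. Take $\sigma=w'(g,h)\rho_e^{\pm1}w'(g,h)^{-1}$. For (iii), the conditioned pair is uniform on a coset of $\St_P(j)\times\St_P(j)$, and we multiply it by an independent element of this group.
\end{proof}

\subsection{Marked words for a pair of vertices}

Put
\[
\ell=\lceil54/\beta\rceil,\qquad \Lambda_j=m^{\beta j/2},\qquad r_j=\lfloor\Lambda_j^{1/3}/2\rfloor.
\]
A vertex of $\LL_j$ is \emph{long} if its $g$-cycle has length at least $\Lambda_j$. It is \emph{good} if the proportion of vertices in its $F$-orbit that are not long is at most $1/(4\ell)$. Both notions depend only on the action on $\LL_j$.

The next lemma is deterministic. Its proof counts closed walks with few repetitions, in the spirit of Janzer's work on rainbow cycles \cite{Janzer}.

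\begin{lemma}\label{lem: pair}
Let $j$ be sufficiently large in terms of $m$ and $\beta$, and let $r=r_j$. Let $u,u'\in\LL_j$ be distinct, with $u'$ good. Then there are a pair $(x,x')$ in the $F$-orbit of $(u,u')$ and words $w_1,\dots,w_r$ fixing $x$ and $x'$ that are marked at $x'$ by edges which none of their paths from $x$ crosses.

If $u$ is also good, the words can be chosen to be, in addition, marked at $x$ by edges which none of their paths from $x'$ crosses.
\end{lemma}

\begin{proof}
Let $\Delta$ be the orbit of $(u,u')$, so that $\#\Delta\le m^{2j}$, and write $\Lambda=\Lambda_j$. Consider the random word
\[
\omega=(a^{t_1}b)(a^{t_2}b)\cdots(a^{t_\ell}b),
\]
where the $t_i$ are independent and uniform modulo the order of $g$ on $\LL_j$. We call its $\ell$ factors \emph{steps}. When $\omega$ is read from a pair in $\Delta$, each step crosses two distinct $b$-edges, one in each coordinate. Call a $b$-edge long if it starts at a long vertex. Call $\omega$ \emph{admissible} if all its $b$-edges in the second coordinate are long. If $u$ is good, require this in the first coordinate too.

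If the starting pair is uniform in $\Delta$, then so is every later position, and each of its coordinates is uniform in its own orbit. So $\omega$ is admissible with probability at least $1/2$. Fix a starting pair $(x,x')$ for which this still holds. Call a couple $(\omega,\omega')$ \emph{successful} if both words are admissible and send $(x,x')$ to the same pair. By the Cauchy--Schwarz inequality, two independent words form a successful couple with probability at least $1/(4\#\Delta)$. Take $2r$ independent couples, all read from $(x,x')$. They are all successful with probability at least
\[
(4m^{2j})^{-2r}>m^{-6rj}.
\]

These couples have $s=4r\ell$ steps in total, which we reveal in order. A step is a \emph{repeat} if one of its two $b$-edges is long and was crossed at an earlier step, in either coordinate. Given the past, the start of the next $b$-edge in each coordinate is uniform on a $g$-cycle. Hence the next step is a repeat with conditional probability at most $4s/\Lambda$. For large $j$ we have $256s\le\Lambda^{2/3}$. So the probability of at least $s/6$ repeats is at most
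\[
2^s(4s/\Lambda)^{s/6}=(256s/\Lambda)^{s/6}\le\Lambda^{-s/18}\le m^{-6rj}.
\]
Therefore some outcome has all couples successful and fewer than $s/6$ repeats.

In this outcome, call a step \emph{spoiled} if one of its long $b$-edges is also crossed at another step. A spoiled step is a repeat or contains the first crossing of one of the two edges of a repeat. So fewer than $s/2$ steps are spoiled, and at least $r$ couples contain an unspoiled step. For $r$ such couples take the word $\omega\omega'^{-1}$, which fixes $x$ and $x'$, and choose an unspoiled step. Its $b$-edge in the second coordinate is long, so it is crossed nowhere else in either coordinate. If $u$ is good, the same holds for its $b$-edge in the first coordinate. These edges are the required marks.
\end{proof}

\subsection{Relations evaluated at random}

In the next lemma $F_d$ is the abstract free group of rank $d$. The point is that $\log|Q|$ may be any fixed power of $d$.

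\begin{lemma}\label{lem: relations}
Fix $s\ge1$ and let $d$ be sufficiently large in terms of $s$. Let $E$ and $Q$ be finite groups with
\[
\log|E|\le d^{1/8}\quad\text{and}\quad\log|Q|\le d^{s/4}.
\]
Let $R\trianglelefteq E$ and fix a homomorphism $\phi\colon F_d\to Q$. Let $\psi\colon F_d\to E$ send the free generators to independent random elements, each uniform in a prescribed coset of $R$. Then $\psi(\ker\phi)\ge\gamma_s(R)$ with probability at least $1-2^{-\sqrt d}$.
\end{lemma}

\begin{proof}
Put $L=\lfloor d^{1/8}\rfloor+1$, so that $|E|<2^L$, and form $d'=\lfloor d/L\rfloor$ disjoint blocks of $L$ generators. In each block, two of the $2^L$ ordered subproducts have the same image in $E/R$. Their quotient is a word that does not depend on $\psi$ and in which some generator occurs exactly once. Its value under $\psi$ is therefore uniform in $R$. Passing to these $d'$ words, we may assume that $\psi\colon F_{d'}\to R$ is a uniformly random homomorphism and that $\phi\colon F_{d'}\to Q$ is onto.

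The group $R$ has at most $2^{L^2}$ subgroups, so $\psi$ is onto except with probability at most $2^{L^2-d'}$. If it is onto, then $\psi(\ker\phi)$ is normal in $R$. So fix $M\trianglelefteq R$ with $\gamma_s(R)\not\le M$. We bound the probability of the event $\mathcal B$ that the map $F_{d'}\to R/M$ is onto and factors through $\phi$.

Suppose first that $R/M$ is not nilpotent. It then has a non-central chief factor. Let $X\ne1$ be the quotient of $R/M$ by the centralizer of that factor. On $\mathcal B$, the kernel of the induced epimorphism $Q\to X$ is the centralizer of a chief factor of $Q$. By the Jordan--H\"older theorem there are at most $\log|Q|$ such centralizers. Each is the kernel of at most $|\Aut X|\le2^{L^2}$ epimorphisms onto $X$. The images of the $d'$ generators in $X$ are independent and uniform, so $\mathcal B$ has probability at most $d^{s/4}2^{L^2-d'}$.

Suppose now that $R/M$ is nilpotent. Replacing $M$ by $M\gamma_{s+1}(R)$, we may assume that its class is exactly $s$. Put $t=\lfloor d^{1/4}\rfloor+1$, so that $2^{t^s}>|Q|$. Form $B=\lfloor d'/(st)\rfloor$ disjoint batches of generators $x_{i,k}$, where $1\le i\le s$ and $1\le k\le t$. In each batch, two ordered subproducts of the $t^s$ commutators $[x_{1,k_1},\dots,x_{s,k_s}]$ have the same image under $\phi$. Their quotient lies in $\ker\phi$ and defines on $R/M$ a word map
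\[
\prod_{\mathbf k}[x_{1,k_1},\dots,x_{s,k_s}]^{\epsilon_{\mathbf k}},\qquad\epsilon_{\mathbf k}\in\{0,\pm1\}\text{ not all zero}.
\]
This map is a homomorphism in each of the $s$ tuples $(x_{i,1},\dots,x_{i,t})\in(R/M)^t$. It is not identically trivial, as one sees by setting all variables outside one of its commutators equal to 1. A proper subgroup has index at least 2, so, choosing the tuples one at a time, we get a non-trivial value with probability at least $2^{-s}$. The batches are independent. Hence $\mathcal B$ has probability at most $(1-2^{-s})^B$.

Finally, sum over the at most $2^{L^2}$ choices of $M$. Since $L^2\sim d^{1/4}$, $d'\sim d^{7/8}$ and $B\sim d^{5/8}/s$, the total probability of failure is at most $2^{-\sqrt d}$ for large $d$.
\end{proof}

\section{Uniformly weakly branch groups}\label{sec: weak}

Fix $\alpha\in[0,1]$. Using the lexicographic order, identify the vertices of $\LL_j$ with the intervals $[i/m^j,(i+1)/m^j]$. Let $\Omega$ be the set of vertices whose interval lies in $[0,\alpha]$. It is closed under taking descendants and has $\lfloor\alpha m^j\rfloor$ vertices of level $j$. Let $P$ be the closed subgroup generated by the groups $R(w)$ with $w\in\Omega$. Then $P$ fixes every vertex outside $\Omega$, and $P=G$ when $\alpha=1$.

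Throughout this section $(g,h)$ is uniform in $P\times P$ and $H=\overline{\langle g,h\rangle}$.

\subsection{Most vertices are good}

Let $\Omega_j$ consist of the vertices of $\LL_j$ whose ancestor of level $\lfloor j/4\rfloor$ lies in $\Omega$. Let $\theta_jm^j$ be the number of vertices of $\Omega_j$ that are not good.

\begin{lemma}\label{lem: good}
Almost surely $\sum_j\theta_j<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: cycles} and Markov's inequality, a vertex of $\Omega_j$ fails to be long with probability at most $2\Lambda_jm^{-3\beta j/4}=2m^{-\beta j/4}$. The set $\Omega_j$ is a union of $H$-orbits, so $\EE[\theta_j]\le8\ell m^{-\beta j/4}$. This is summable.
\end{proof}

\subsection{Rigid elements in congruence quotients}

Put $s=\lceil32/\beta\rceil$. For a large integer $N$, put
\[
j_0=\lceil N^{1/2}\rceil,\qquad n=N-\lceil N^{2/3}\rceil,\qquad n'=N-j_0.
\]
We say that $v\in\LL_n$ is \emph{separated} from a vertex $u$ if the elements of $\St_H(n)$ that fix $T_u\cap\LL_N$ pointwise induce on $T_v\cap\LL_N$ every permutation induced by $R(v)^{(s)}$. This relation is invariant under the action of $H$.

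\begin{proposition}\label{prop: separation}
Almost surely the following holds for all large $N$. If $j_0\le j\le n$ and $u,u'\in\LL_j$ are distinct, with $u'\in\Omega$ good, then every $v\in\LL_n$ below $u'$ is separated from $u$.
\end{proposition}

\begin{proof}
Fix $N,j,u,u'$ and condition on the action on $\LL_j$, assuming that $u'$ is good. Take $(x,x')$, the words $w_1,\dots,w_r$ and their marks $e_1,\dots,e_r$ at $x'$ from Lemma~\ref{lem: pair}, where $r=r_j$. By $H$-invariance, it suffices to separate each $v\in\LL_n$ below $x'$ from $x$. Fix such a $v$. We resample twice. All edges involved start in $\Omega$, so by Lemma~\ref{lem: resample}(iii) the law of the pair is unchanged.

First resample at $e_1,\dots,e_r$. Given the original pair, the $w_i$ now act on $T_{x'}$ as independent uniform elements of cosets of $R(x')$. By Lemma~\ref{lem: cycles}, each has a cycle of length at least $m^{\beta(n-j)}/4$ through $v$ with probability at least $1/2$. So, except with probability $2^{-r}$, the orbit $O$ of $v$ under $\langle w_1,\dots,w_r\rangle$ has at least $m^{\beta(n-j)}/4$ elements. Assume this, and condition on the pair obtained so far.

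Consider the Schreier graph of $w_1,\dots,w_r$ on $O$, with edges $(z,i)$ from $z$ to $zw_i$. A spanning tree gives Schreier generators $y_1,\dots,y_d$ fixing $v$, where
\[
d=(r-1)\#O+1\ge\tfrac1{16}m^{\beta j/6+\beta(n-j)}\ge m^{\beta N/7}
\]
for large $N$. Regard them as words in $a,b$. The path of $w_i$ from $z\in O$ lies over its path from $x'$. It therefore crosses exactly one edge of level $n$ lying over one of $e_1,\dots,e_r$. Call this edge $f(z,i)$. It lies over $e_i$, and the edges $f(z,i)$ are pairwise distinct. Hence $y_1,\dots,y_d$ are marked at $v$ by the edges $f(z,i)$ with $(z,i)$ outside the spanning tree. No path of a word $y_k$ from a vertex of $T_x\cap\LL_n$ crosses these marks, because the paths of the $w_i$ from $x$ avoid $e_1,\dots,e_r$.

Now resample at these $d$ marks, which depend only on the action on $\LL_n$. Let $\phi\colon F_d\to Q$ be the action of $y_1,\dots,y_d$ on $\LL_n\cup(T_x\cap\LL_N)$, where $Q$ is its image. By Lemma~\ref{lem: resample}(i), the resampling does not affect $\phi$. Let $E$ and $R$ be the groups induced on $T_v\cap\LL_N$ by $\st_G(v)$ and $R(v)$. By Lemma~\ref{lem: resample}(ii), the images of the $y_k$ in $E$ are independent and uniform in cosets of $R$. For large $N$, \eqref{eq: size} gives
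\[
\log|E|\le m^{N-n}\log m!\le d^{1/8},\qquad\log|Q|\le m^N\log m!\le d^{s/4}.
\]
Since $\gamma_s(R)\ge R^{(s)}$, Lemma~\ref{lem: relations} shows that $v$ is separated from $x$, except with probability $2^{-\sqrt d}$.

For large $N$, both $r$ and $\sqrt d$ exceed $N^2$, uniformly in $j\ge j_0$. There are at most $Nm^{3N}$ choices of $j,u,u',v$. So the statement fails for $N$ with probability at most $2Nm^{3N}2^{-N^2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proposition}\label{prop: rigid}
Almost surely, as $N\to\infty$, there are at least $(\alpha-o(1))m^{n'}$ vertices $w\in\LL_{n'}$ such that $\pi_N(H)\ge\pi_N(R(w)')$.
\end{proposition}

\begin{proof}
Consider the vertices $v\in\LL_n$ whose ancestor of level $\lfloor j_0/4\rfloor$ lies in $\Omega$ and whose ancestors of all levels $j_0\le j\le n$, including $v$ itself, are good. Their proportion in $\LL_n$ is at least
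\[
\alpha-m^{-\lfloor j_0/4\rfloor}-\sum_{j\ge j_0}\theta_j,
\]
which tends to $\alpha$ by Lemma~\ref{lem: good}.

Fix such a $v$. Let $u_1,\dots,u_z$ be the vertices of $\LL_{j_0}$ other than the ancestor of $v$, together with the siblings of the ancestors of $v$ of levels $j_0<j\le n$. The subtrees $T_{u_i}$ partition $\LL_N\setminus T_v$, and $z\le m^{j_0}+mN$. By Proposition~\ref{prop: separation}, the vertex $v$ is separated from every $u_i$. Apply Lemma~\ref{lem: subdirect} to $\pi_N(\St_H(n))$, acting on $T_v,T_{u_1},\dots,T_{u_z}$. It gives
\[
\pi_N(H)\ge\pi_N(R(v)^{(t)}),\qquad t=s+\lceil\log z\rceil=O(N^{1/2}).
\]
For large $N$ we have $n'-n\ge2\kappa t$. By Lemma~\ref{lem: rist}(iii), it follows that $\pi_N(H)\ge\pi_N(R(w)')$ for every $w\in\LL_{n'}$ below $v$.
\end{proof}

\subsection{The dimension of a random subgroup}

Say that a filtration $\{G_i\}$ has \emph{bounded gaps} if there are a constant $C$ and integers $N_i\to\infty$ such that
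\[
\St_G(N_i)\le G_i\le\St_G(N_i-C)
\]
for all large $i$. Clearly $\mathcal S$ has bounded gaps.

\begin{theorem}\label{thm: dimension}
Almost surely, $H$ has strong Hausdorff dimension $\alpha$ with respect to every filtration of $G$ with bounded gaps.
\end{theorem}

\begin{proof}
Assume the conclusion of Proposition~\ref{prop: rigid}, which does not involve the filtration. Put $N=N_i$ and $U=\pi_N(G_i)$. Write
\[
M=\pi_N(\Rist_G(n)')\ \text{ with $n$ replaced by $n'$, that is, }\ M=\prod_{w\in\LL_{n'}}M_w,
\]
where $M_w=\pi_N(R(w)')$. For large $i$, the group $U$ fixes $\LL_{n'}$ and so normalizes each $M_w$. Hence the normal subgroup $U_0=\prod_w(U\cap M_w)$ contains $[U,M]$. By Lemma~\ref{lem: index}, both $\log|\pi_N(G):M|$ and $\log|U:U_0|$ are $o(m^N)$. Thus every $X\le\pi_N(G)$ satisfies
\begin{equation}\label{eq: compare}
\log|XU:U|=\log|(X\cap M)U_0:U_0|+o(m^N).
\end{equation}

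The group $M/U_0$ is the direct product of the $m^{n'}$ groups $M_w/(U\cap M_w)$. By level-transitivity these have a common order, say $2^\sigma$. Taking $X=\pi_N(G)$ in \eqref{eq: compare} gives
\[
\log|G:G_i|=m^{n'}\sigma+o(m^N),
\]
and the left side is at least $m^{N-C-k_0}$ by \eqref{eq: positive}.

Now take $X=\pi_N(H)$. By Proposition~\ref{prop: rigid}, the group $X\cap M$ contains at least $(\alpha-o(1))m^{n'}$ of the factors $M_w$. It is also contained in the product of those $M_w$ for which $T_w$ meets $\Omega$, and there are $\lceil\alpha m^{n'}\rceil$ of these. Therefore
\[
\log|HG_i:G_i|=(\alpha+o(1))m^{n'}\sigma+o(m^N),
\]
and the quotient of the two logarithms tends to $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T: spectrum} and~\ref{T: random}]
Apply Theorem~\ref{thm: dimension} to the filtration $\mathcal S$. Letting $\alpha$ range over $[0,1]$ gives Theorem~\ref{T: spectrum}. The case $\alpha=1$, in which $P=G$, is Theorem~\ref{T: random}.
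\end{proof}

\section{Finitely generated regular branch groups}\label{sec: regular}

In this section $G$ is closed, topologically finitely generated and regular branch. The closure of a branching subgroup of finite index is open and branching, so it contains some $K=\St_G(D)$. Together with self-similarity, this gives the familiar equality
\[
K_n:=\prod_{v\in\LL_n}K*v=\St_G(n+D)\qquad(n\ge0).
\]
We put $c=|G:K|$.

\subsection{Arbitrary filtrations}

The next lemma shows in particular that $G$ is just infinite. For related results see Bondarenko and Samoilovych \cite{BS} and Radi \cite{Radi}.

\begin{lemma}\label{lem: gaps}
Every open subgroup of $G$ has open derived subgroup, and every filtration of $G$ has bounded gaps.
\end{lemma}

\begin{proof}
The group $K$ is finitely generated and its order involves only primes up to~$m$. To prove that $K'$ is open, it is thus enough to show that every continuous homomorphism $\chi\colon K\to\mathbb Z_p$ is zero.

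Let $y\in K$ and $n\ge1$. Choose representatives $v_i$ of the cycles of $y$ on $\LL_n$. Let $\lambda_i$ be their lengths and $e$ a common multiple of the $\lambda_i$. The section $y^{c\lambda_i}|_{v_i}$ is a $c$th power in $G$, so $y_i=(y^{c\lambda_i}|_{v_i})*v_i$ lies in $K_n$. Since $y^{ce}$ commutes with $y$,
\[
y^{ce}=\prod_i\prod_{0\le k<\lambda_i}\big(y_i^{e/\lambda_i}\big)^{y^k}.
\]
Applying $\chi$ and cancelling $e$ gives $c\chi(y)=\sum_i\chi(y_i)\in\chi(K_n)$. This holds for all $n$, so $\chi(y)=0$ by continuity.

Hence $K'\ge K_q$ for some $q$, and then $K_n'\ge K_{n+q}$ for all $n$. This proves the first assertion. Now let $U\ne1$ be a closed normal subgroup, and let $n$ be maximal with $U\le\St_G(n)$. Then $U$ moves every vertex of $\LL_{n+1}$. By Lemma~\ref{lem: rist}(i),
\[
U\ge K_{n+1}'\ge\St_G(n+1+q+D).
\]
Along a filtration $n$ tends to infinity, by compactness. The second assertion follows.
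\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: filtrations}]
Combine Lemma~\ref{lem: gaps} with Theorem~\ref{thm: dimension}.
\end{proof}

\subsection{Open subgroups}

Let $(g,h)$ be uniform in $G\times G$ and $H=\overline{\langle g,h\rangle}$. We now resample using the groups $S(x)=K*x$. They are permuted by $G$, because $K$ is normal and $G$ is self-similar.

We need the following result of Borovik, Pyber and Shalev \cite{BPS}; see also \cite{MannShalev}. If $E$ is a finitely generated profinite group and some finite group is not a quotient of an open subgroup of $E$, then there is $A$ such that $E$ has at most $i^A$ maximal open subgroups of index $i$, for all $i$.

\begin{lemma}\label{lem: PFG}
There is $C_1$ with the following property. If $y_1,\dots,y_r\in G\times G$ are independent and each is uniform in a coset of $K\times K$, then they generate a subgroup containing $K\times K$ with probability at least $1-C_12^{-r}$. The same holds for cosets of $K$ in $G$.
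\end{lemma}

\begin{proof}
The cosets generate, together with $K\times K$, one of finitely many open subgroups $E$ of $G\times G$. The quoted result applies to $E$, since no prime greater than $m$ divides its order. A maximal open subgroup of $E$ that contains $K\times K$ cannot contain all the $y_k$. Any other one, of index $i$, contains them all with probability $i^{-r}$. So the $y_k$ fail to generate $E$ with probability at most $\sum_{i\ge2}i^{A-r}$, which gives the bound. The last assertion follows by projection.
\end{proof}

For iterated wreath products, the next lemma is due to Ab\'ert and Vir\'ag \cite{AV}.

\begin{lemma}\label{lem: orbits}
Almost surely, the number of $H$-orbits on $\LL_n$ is bounded in $n$.
\end{lemma}

\begin{proof}
Choose $k$ with $c^2m^{-k}\le1/4$, and then $B$ with $m^k2^{-B}\le1/4$. Let $\Phi_n=\sum_O(\#O)^{-B}$, where $O$ runs over the $H$-orbits on $\LL_n$.

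Condition on the action on $\LL_n$, and fix an orbit $O$ and a vertex $v\in O$. The stabilizer of $v$ in $F$ has $\#O+1\ge2$ Schreier generators, which are marked at $v$. After resampling at the marks, their sections at $v$ are independent and uniform in cosets of $K$. Every $K$-orbit on $\LL_k$ has at least $m^k/c$ elements. So the expected number of vertices of $\LL_k$ fixed by all these sections is at most $m^k(c/m^k)^2\le1/4$. These vertices correspond to the orbits of level $n+k$ below $O$ that have size $\#O$. There are at most $m^k$ other orbits below $O$, each of size at least $2\#O$. Hence $\EE[\Phi_{n+k}]\le\frac12\EE[\Phi_n]$.

By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Phi_{ik}\le2^{-i/2}$ for all large $i$. Then every orbit on $\LL_{ik}$ has at least $2^{i/(2B)}$ elements. Now apply Lemma~\ref{lem: PFG} to the sections of the Schreier generators, take a union bound over $\LL_{ik}$, and use the Borel--Cantelli lemma again. Almost surely there is $i$ such that, for every $v\in\LL_{ik}$, the sections at $v$ of the elements of $\st_H(v)$ include $K$. Then $H$ has at most $cm^{ik}$ orbits on each level.
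\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: open}]
By Lemma~\ref{lem: orbits}, almost surely the number of orbits is eventually constant. So there is $\varepsilon>0$ such that every orbit on every level $\LL_j$ has at least $\varepsilon m^j$ elements. The vertices that are not good form a union of orbits, and their proportion tends to 0 by Lemma~\ref{lem: good} with $\alpha=1$. Hence almost surely all vertices of $\LL_j$ are good for all large $j$.

Condition on the action on $\LL_j$ and let $u,u'\in\LL_j$ be distinct and good. Take $(x,x')$ and the words $w_1,\dots,w_{r_j}$ from the second part of Lemma~\ref{lem: pair}, and resample at all $2r_j$ marks. By Lemma~\ref{lem: resample}, the pairs $(w_i|_x,w_i|_{x'})$ become independent and uniform in cosets of $K\times K$. Apply Lemma~\ref{lem: PFG} and conjugate by an element of $H$. Except with probability $C_12^{-r_j}$, we get
\begin{equation}\label{eq: pairs}
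\{(y|_u,y|_{u'})\mid y\in\st_H(u)\cap\st_H(u')\}\ge K\times K.
\end{equation}
Since $\sum_jm^{2j}2^{-r_j}<\infty$, almost surely there is $j\ge1$ such that \eqref{eq: pairs} holds for all distinct $u,u'\in\LL_j$.

The subgroup $\St_H(j)$ is open in $H$. So there is $q$ such that its projection to every pair of vertices of $\LL_j$ contains $K_q\times K_q$. By Lemma~\ref{lem: subdirect}, there is $t$ such that $H\ge K_q^{(t)}*v$ for every $v\in\LL_j$. By Lemma~\ref{lem: gaps}, the group $K_q^{(t)}$ contains some $K_{q'}$. Therefore $H\ge K_{q'+j}$, and $H$ is open.
\end{proof}

\section{On the hypotheses}\label{sec: examples}

The first example shows that Theorems~\ref{T: spectrum} and~\ref{T: random} do not hold for all branch groups.

\begin{example}
Let $r_1,r_2,\dots$ be positive integers and $n_i=r_1+\dots+r_i$, with $n_0=0$. Let $A_i=C_p^{r_i}$ act on words of length $r_i$ over $\mathbb Z/p\mathbb Z$ by translation. Let $G\le W_p$ consist of the automorphisms whose sections at level $n_{i-1}$ act on $\LL_{r_i}$ as elements of $A_i$, for all $i\ge1$. Then $G$ is level-transitive and $\Rist_G(n_i)=\St_G(n_i)$, so $G$ is branch.

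Put $q_i=|\pi_{n_i}(G)|$ and choose recursively $r_i=iq_{i-1}$. If $H\le G$ is $d$-generated, then $\St_H(n_{i-1})$ is generated by at most $dq_{i-1}$ elements, and its image under $\pi_{n_i}$ is elementary abelian. Hence $\log_p|\pi_{n_i}(H)|\le(d+1)q_{i-1}$, whereas $\log_pq_i\ge iq_{i-1}$. Thus $\hspec^{\mathcal S}_{\mathrm{fg}}(G)=\{0\}$.
\end{example}

The second shows that finite generation is needed in Theorems~\ref{T: filtrations} and~\ref{T: open}.

\begin{example}
The group $G=W_p$ is regular branch, and $G/G'\St_G(N)\cong C_p^N$ for all $N$. So it has no finitely generated open subgroup. Put $N_i=i\,|\pi_i(G)|$ and consider the filtration $\mathcal G$ given by $G_i=\St_G(i)\cap G'\St_G(N_i)$. Then $|G:G_i|\ge p^{N_i}$, while a $d$-generated subgroup has image of order at most $p^d|\pi_i(G)|$ in $G/G_i$. Thus $\hspec^{\mathcal G}_{\mathrm{fg}}(G)=\{0\}$.
\end{example}

The group in the first example has dimension 0 in $\Aut T$, whereas uniformly weakly branch groups have positive dimension by \eqref{eq: positive}. Our proofs use the rigid stabilizers at every level, and they leave the following question open.

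\begin{question}
Do Theorems~\ref{T: spectrum} and~\ref{T: random} hold for every closed level-transitive subgroup of positive Hausdorff dimension in $\Aut T$?
\end{question}

\end{document}
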